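\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Stress}{\mathcal S}
\newcommand{\Lin}{\mathcal L}

\title{Affine stresses, skew-symmetric matrices,\\ and a short proof of reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murai, Novik, and Zheng proved that if $1\le k<i\le\lceil d/2\rceil-1$ and a simplicial $d$-polytope has no missing faces of dimension $\ge d-i+1$, then its affine $k$-stresses are spanned by partial derivatives of its affine $i$-stresses. They proved the same for generically embedded spheres. Their theorem implies, for $d\ge5$, Kalai's conjecture on recovering a prime polytope from its affine $2$-stresses. We give a short constructive proof of the full theorem. As in the original proof, the starting point is Poincar\'e duality and the Lefschetz property of the face ring. All of the subsequent homological algebra is replaced by Euler's formula and a computation with one skew-symmetric matrix.
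\end{abstract}

\section{Introduction}

How much does a simplicial polytope reveal about itself through its stresses? The affine $1$-stresses of a polytope are the affine dependencies among its vertices, so they determine it up to affine equivalence. Kalai predicted that the next stress space usually does so as well (see \cite{NZ-graphs}). Definitions are given in Section~2.

\begin{conjecture}[Kalai]\label{conj:Kalai}
For $d\ge4$, a simplicial $d$-polytope without missing $(d-1)$-faces is determined, up to affine equivalence, by its graph together with its space of affine $2$-stresses.
\end{conjecture}

Cruickshank, Jackson, and Tanigawa \cite{CJT} settled the case of generic vertex coordinates. Novik and Zheng \cite{NZ-partition} proposed an extension to affine $i$-stresses, $2\le i\le d/2$, for polytopes with no missing faces of dimension $\ge d-i+1$. They proved it when there are no missing faces of dimension $\ge d-2i+2$. Murai, Novik, and Zheng \cite[Theorem 3.1]{MNZ} then proved the extension whenever $d>2i$, and hence Conjecture~\ref{conj:Kalai} for $d\ge5$. They showed that, under these hypotheses, differentiating the affine $i$-stresses produces a spanning set of the affine stresses of each lower degree. Further consequences for face numbers appear in \cite{NZ-lower}. The purpose of this note is to give a simpler proof of the Murai--Novik--Zheng theorem, which is stated below as Theorem~\ref{thm:main}.

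The proof in \cite{MNZ} first turns the problem, by Matlis duality, into the vanishing of part of a socle. It expresses this socle as a graded Betti number through Koszul homology. It then removes the Lefschetz element by a long exact sequence of Migliore and Nagel \cite{MN}, and removes the system of parameters by change of rings. Finally, it uses the self-duality of the minimal free resolution to reach the missing faces. This is the only earlier proof of the full statement that we know of.

We construct the required stresses directly. Write $\partial_v=\partial/\partial x_v$ and $\partial_\ell=\partial_1+\dots+\partial_n$, so that affine stresses are the linear stresses killed by $\partial_\ell$. Given an affine $k$-stress $\omega$, we find linear $(k+1)$-stresses $\mu_1,\dots,\mu_n$ such that
\begin{equation}\label{eq:idea}
\partial_\ell\mu_1=\dots=\partial_\ell\mu_n=\omega
\qquad\text{and}\qquad \sum_v\partial_v\mu_v=0 .
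\end{equation}
The differences $\mu_1-\mu_v$ are then affine stresses, and $\omega=\sum_v\partial_v(\mu_1-\mu_v)$. To solve \eqref{eq:idea}, we use the absence of missing $(d-k)$-faces to encode $\omega$ in a skew-symmetric matrix, and we divide that matrix by the Lefschetz element. The whole computation is Lemma~\ref{lem:key}.

We rely on the two facts in Theorem~\ref{thm:input}: Poincar\'e duality and the algebraic $g$-theorem. Both are also used in \cite{MNZ}, and neither concerns missing faces. The plan of descending one degree at a time with these two tools is due to Murai, Novik, and Zheng. The link between Lefschetz elements and missing faces goes back to \cite{MN} and to Nagel \cite{Nagel}. Lemma~\ref{lem:dictionary} is Macaulay's classical duality, and formula \eqref{eq:skew} is the standard contracting homotopy of the Koszul complex; we prove both. What we contribute is the direct argument that joins them.

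Section~2 fixes notation and describes stresses inside the face ring. Section~3 proves the theorem. Section~4, which is not needed for that proof, shows that the same lemma also gives the count of missing faces on which \cite{MNZ} is based.

\section{Preparing the ground}

\subsection{Spheres and their face rings}

Let $\Delta$ be a simplicial $(d-1)$-sphere with vertex set $[n]=\{1,\dots,n\}$. A \emph{missing $j$-face} of $\Delta$ is an inclusion-minimal non-face with $j+1$ elements. Throughout, $p:[n]\to\R^d$ is of one of the following two kinds.
\begin{itemize}
\item A \emph{natural embedding}: $\Delta$ is the boundary complex of a simplicial $d$-polytope with vertices $p(1),\dots,p(n)$. Translations will not affect affine stresses, so we place the origin in the interior of the polytope.
\item A \emph{generic embedding}: the $dn$ coordinates of $p(1),\dots,p(n)$ are algebraically independent over $\Q$.
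\end{itemize}

Let $R=\R[x_1,\dots,x_n]$, with subscripts denoting homogeneous components. The \emph{Stanley--Reisner ideal} $I_\Delta$ is generated by the monomials $x_F=\prod_{v\in F}x_v$, where $F$ runs over the missing faces. Put
\[
\theta_j=\sum_{v} p(v)_j\,x_v\quad(1\le j\le d),\qquad \ell=\sum_v x_v,
\]
\[
J=I_\Delta+(\theta_1,\dots,\theta_d),\qquad A=R/J .
\]
We write $\bar f$ for the class of $f\in R$ in $A$. The product of two subspaces always means the linear span of the products of their elements.

\begin{theorem}\label{thm:input}
For a natural or generic embedding, the following hold.
\begin{enumerate}
\item[(1)] $A=A_0\oplus\dots\oplus A_d$ with $\dim A_d=1$, and multiplication $A_j\times A_{d-j}\to A_d$ is a perfect pairing for $0\le j\le d$.
\item[(2)] $\ell A_t=A_{t+1}$ for all $t\ge\lfloor d/2\rfloor$.
\end{enumerate}
\end{theorem}

Part (1) is the Gorenstein property of spheres \cite[Section II.5]{Stanley96}. Part (2) is the surjectivity half of the algebraic $g$-theorem. It is due to Stanley \cite{Stanley80} for polytopes (see also \cite{McMullen}), and to Adiprasito \cite{Adiprasito} and Papadakis and Petrotou \cite{PP} for spheres. For this particular $\ell$ and a generic $p$, it follows from \cite[Theorem 1.3]{KX} by extending scalars to $\R$. That reference covers all $\Z/2\Z$-homology spheres, and so does everything below.

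\subsection{Stresses as derivatives of one polynomial}

For $q,\lambda\in R$, let $q\circ\lambda=q(\partial_1,\dots,\partial_n)\lambda$. For subspaces $U,W\subseteq R$, let $U\circ W$ be the span of all $q\circ\lambda$ with $q\in U$ and $\lambda\in W$. Following Lee \cite{Lee}, the spaces of \emph{linear} and \emph{affine $j$-stresses} of $(\Delta,p)$ are
\[
\Lin_j=\{\lambda\in R_j: J\circ\lambda=0\}
\qquad\text{and}\qquad
\Stress_j=\{\lambda\in\Lin_j:\ell\circ\lambda=0\}.
\]
Since differential operators commute, $R_1\circ\Stress_{j+1}\subseteq\Stress_j$.

The pairing $\circ:R_j\times R_j\to\R$ is perfect, and $\Lin_j$ is the orthogonal complement of $J_j$ because $J$ is a homogeneous ideal. Thus $\Lin_j$ is dual to $A_j$. In particular, $\Lin_d$ is spanned by a single polynomial $V\ne0$, usually called the volume polynomial. Define
\[
\Phi:A\to R,\quad \Phi(\bar f)=f\circ V,
\qquad\text{and}\qquad K_e=\{z\in A_e:\ell z=0\}.
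\]
The next lemma is a form of Macaulay's duality; compare \cite[Section 21.2]{Eisenbud}.

\begin{lemma}\label{lem:dictionary}
The map $\Phi$ satisfies $\Phi(qz)=q\circ\Phi(z)$ for $q\in R$ and $z\in A$. For $0\le j\le d$, it maps $K_{d-j}$ isomorphically onto $\Stress_j$.
\end{lemma}

\begin{proof}
The identity is clear, and it shows that $\Phi(A_{d-j})\subseteq\Lin_j$. By Theorem~\ref{thm:input}(1), every nonzero $z\in A_{d-j}$ has a multiple $qz$ that spans $A_d$. Then $q\circ\Phi(z)=\Phi(qz)\ne0$, so $\Phi$ is injective. As $\dim A_{d-j}=\dim A_j=\dim\Lin_j$, we get $\Phi(A_{d-j})=\Lin_j$. Finally, $\ell\circ\Phi(z)=\Phi(\ell z)$ vanishes exactly when $\ell z=0$.
\end{proof}

\section{Recovering stresses by differentiation}

This section proves the following result in the full generality of \cite{MNZ}.

\begin{theorem}[Murai--Novik--Zheng]\label{thm:main}
Let $\Delta$ be a simplicial $(d-1)$-sphere with a natural or generic embedding $p$, and let $1\le k<i\le\lceil d/2\rceil-1$. Suppose that every missing face of $\Delta$ has dimension at most $d-i$. Then\footnote{In \cite{MNZ} the right-hand side is displayed as a set. The explanation following the statement there, and its proof, show that the span is meant. By Example~\ref{ex:span}, the span cannot be omitted.}
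\begin{equation}\label{eq:main}
\Stress_k=R_{i-k}\circ\Stress_i .
\end{equation}
Consequently, $\Stress_i$ determines $\Stress_1,\dots,\Stress_{i-1}$, and it determines $p$ up to an invertible affine map.
\end{theorem}

We begin with a lemma that holds for any homogeneous ideal $J$ of $R$.

\begin{lemma}\label{lem:key}
Let $e\ge2$ and assume that $\ell A_{e-2}=A_{e-1}$. If $f\in R_e$ and $\ell f\in R_1J_e$, then $\bar f\in R_1K_{e-1}$.
\end{lemma}

\begin{proof}
Write $\ell f=\sum_v x_vq_v$ with $q_v\in J_e$, and set $f_v=f-q_v$. Then $\bar f_v=\bar f$ for all $v$, and $\sum_u x_uf_u=0$ in $R$. Differentiating this relation gives $\sum_u x_u\partial_vf_u=-f_v$, while Euler's formula gives $\sum_u x_u\partial_uf_v=ef_v$. Hence
\begin{equation}\label{eq:skew}
f_v=\sum_u x_ua_{uv},\qquad\text{where}\quad
a_{uv}=\frac{\partial_uf_v-\partial_vf_u}{e+1}=-a_{vu}\in R_{e-1}.
\end{equation}
For $u<v$, choose $c_{uv}\in A_{e-2}$ with $\ell c_{uv}=\bar a_{uv}$. Set $c_{vu}=-c_{uv}$ and $c_{vv}=0$, and let $w_v=\sum_u x_uc_{uv}\in A_{e-1}$. By \eqref{eq:skew} and skew-symmetry,
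\[
\ell w_v=\bar f\quad\text{for all }v,
\qquad\text{and}\qquad
\sum_v x_vw_v=\sum_{u,v}x_ux_vc_{uv}=0 .
\]
Therefore $w_1-w_v\in K_{e-1}$ for all $v$, and $\sum_v x_v(w_1-w_v)=\ell w_1=\bar f$.
\end{proof}

The stresses promised in \eqref{eq:idea} are $\mu_v=\Phi(w_v)$, where $\omega=\Phi(\bar f)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $j$ with $k\le j<i$, and let $e=d-j$. Since $e>d-i$, there are no missing $e$-faces. So none of the defining generators of $J$ has degree $e+1$, and $J_{e+1}=R_1J_e$. Also $e-2\ge d-i-1\ge\lfloor d/2\rfloor$, so $\ell A_{e-2}=A_{e-1}$ by Theorem~\ref{thm:input}(2).

If $f\in R_e$ and $\bar f\in K_e$, then $\ell f\in J_{e+1}=R_1J_e$, and Lemma~\ref{lem:key} gives $\bar f\in R_1K_{e-1}$. Thus $K_e=R_1K_{e-1}$. By Lemma~\ref{lem:dictionary}, this says that $\Stress_j=R_1\circ\Stress_{j+1}$. Combining these equalities for $j=k,\dots,i-1$ proves \eqref{eq:main}.

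In particular, $\Stress_i$ determines $\Stress_1$, and hence the orthogonal complement of $\Stress_1$ in $R_1$. This complement has basis $\theta_1,\dots,\theta_d,\ell$. Two such bases, both ending in $\ell$, differ by an invertible affine change of the coordinates of $\R^d$.
\end{proof}

\section{Missing faces and stresses that are not derivatives}

Let $m_j$ denote the number of missing $j$-faces of $\Delta$. The main step of \cite{MNZ} is their Proposition 3.2, which compares $m_{d-k}$ with the degree $k$ part of the socle of $A/\ell A$. That part of the socle is dual to $\Stress_k/(R_1\circ\Stress_{k+1})$. Lemma~\ref{lem:key} recovers this comparison too, through an explicit map.

\begin{proposition}[{\cite[Proposition 3.2]{MNZ}}]\label{prop:count}
If $1\le k\le\lceil d/2\rceil-1$, then
\[
\dim \Stress_k/(R_1\circ\Stress_{k+1})\ge m_{d-k},
\]
with equality whenever $k\le\lceil d/2\rceil-2$.
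\end{proposition}

\begin{proof}
Let $e=d-k$. By Lemma~\ref{lem:dictionary}, the quotient is isomorphic to $K_e/R_1K_{e-1}$. The map
\[
\psi:K_e\to J_{e+1}/R_1J_e,\qquad \psi(\bar f)=\ell f+R_1J_e,
\]
is well defined and vanishes on $R_1K_{e-1}$. Since $e-1\ge\lfloor d/2\rfloor$, we have $R_e=\ell R_{e-1}+J_e$. Hence $R_{e+1}=\ell R_e+R_1J_e$, and so $\psi$ is onto. If $k\le\lceil d/2\rceil-2$, then $\ker\psi=R_1K_{e-1}$ by Lemma~\ref{lem:key}.

It remains to check that the monomials $x_F$ of the missing $e$-faces form a basis of $J_{e+1}/R_1J_e$. They clearly span. Let $\m=(x_1,\dots,x_n)$, and suppose that a linear combination $q$ of these monomials lies in $R_1J_e$. Then $q=r+\sum_j\theta_js_j$ with $r\in\m I_\Delta$ and $s_j\in R$, so $\sum_j\theta_js_j\in I_\Delta$. The ring $R/I_\Delta$ is Cohen--Macaulay, so $\theta_1,\dots,\theta_d$ is a regular sequence on it, and every relation on this sequence is a Koszul relation \cite[Section 1.6]{BH}. That is, $s_j\equiv\sum_t\theta_tb_{tj}\pmod{I_\Delta}$ for some skew-symmetric matrix $(b_{tj})$ over $R$. Therefore
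\[
q=r+\sum_j\theta_j\Big(s_j-\sum_t\theta_tb_{tj}\Big)\in\m I_\Delta .
\]
The monomial ideal $\m I_\Delta$ contains none of the $x_F$, so $q=0$.
\end{proof}

Let $(h_0,\dots,h_d)$ be the $h$-vector of $\Delta$, so that $h_j=\dim A_j$, and let $g_k=h_k-h_{k-1}$. Theorem~\ref{thm:input} and Lemma~\ref{lem:dictionary} give $\dim\Stress_k=g_k$ for $1\le k\le d/2$. Thus Proposition~\ref{prop:count} contains Nagel's inequality $g_k\ge m_{d-k}$ for $1\le k\le\lceil d/2\rceil-1$ \cite[Corollary 4.6]{Nagel}.

We close with two dimension counts that show the limits of \eqref{eq:main}. Both use that $q\circ\lambda$, for $q\in R_1$ and an affine stress $\lambda$, depends only on the class of $q$ modulo $\theta_1,\dots,\theta_d,\ell$. These classes form a space of dimension $g_1$.

\begin{example}\label{ex:span}
The $11$-dimensional cross-polytope satisfies the hypotheses of Theorem~\ref{thm:main} with $i=5$. It has $g_1=10$, $g_4=165$, and $g_5=132$. The polynomials $q\circ\lambda$ with $q\in R_1$ and $\lambda\in\Stress_5$ form the image of a bilinear map on $\R^{10}\times\R^{132}$. Since $10+132<165$, they span $\Stress_4$ without exhausting it.
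\end{example}

\begin{example}
Equation \eqref{eq:main} can fail when $d=2i$, as is pointed out at the end of \cite[Section 3]{MNZ}; see also \cite[Section 6]{NZ-lower}. For instance, the join of the boundaries of three triangles has $d=6$, all of its missing faces have dimension $2$, and $(g_1,g_2,g_3)=(2,3,1)$. Hence $\dim(R_1\circ\Stress_3)\le2<3=\dim\Stress_2$.

When $d=2i$, the hypothesis $\ell A_{e-2}=A_{e-1}$ of Lemma~\ref{lem:key} is no longer guaranteed in the step from $\Stress_i$ to $\Stress_{i-1}$. In particular, our argument does not reach the case $d=4$ of Conjecture~\ref{conj:Kalai}, which is also left open in \cite{MNZ}.
\end{example}

\end{document}
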